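\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[margin=25truemm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Threshold solutions to NLS with symmetry]{Threshold solutions to the nonlinear Schr\"odinger equation with an arbitrary compact symmetry group}
\author{Claude}
\date{Autonomous unpublished manuscript}

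\begin{abstract}
We study the focusing intercritical nonlinear Schr\"odinger equation on $\R^d$ for data which transform by a character of a closed subgroup of $O(d)$. Each such class has its own mass-energy threshold. The dynamics at that level was known for the trivial character and for odd solutions on the line. We classify the threshold solutions for every group, character, dimension and intercritical power. If the class has no ground state, the dichotomy between scattering and blow-up or grow-up persists. This covers odd solutions in all dimensions and the Dirichlet problem in half-spaces and Weyl chambers. If it has ground states, as for vortices, the only further solutions are the standing waves and two special solutions attached to each ground state. Neither uniqueness nor non-degeneracy of the ground states is assumed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

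\subsection{Motivation}

This paper concerns the focusing nonlinear Schr\"odinger equation
\begin{equation}\label{NLS}\tag{NLS}
i\partial_tu+\Delta u+|u|^{p-1}u=0,\qquad u(0)=u_0\in H^1(\R^d),
\end{equation}
where $d\ge1$, $p>1+4/d$, and $p<(d+2)/(d-2)$ if $d\geq3$. Write
\[
M(f):=\|f\|_{L^2}^2,\qquad T(f):=\|\nabla f\|_{L^2}^2,\qquad N(f):=\|f\|_{L^{p+1}}^{p+1},
\]
and
\[
a:=\frac{d(p-1)}4>1,\qquad b:=\frac{p+1}2-a>0,\qquad \sigma:=\frac b{a-1}.
\]
The Cauchy problem is locally well-posed, and the flow conserves the mass $M$, the momentum $P(f):=\im\int\bar f\nabla f$ and the energy $E$ (see \cite{Caz}). The energy and the virial functional are
\[
E:=\frac12T-\frac1{p+1}N,\qquad K:=T-\frac{2a}{p+1}N .
\]

\begin{definition}[scattering, blow-up, grow-up]
Let $t_+$ be the forward maximal time of a solution $u$. In positive time, $u$ \emph{blows up} if $t_+<\infty$. It \emph{grows up} if $t_+=\infty$ and $u$ is unbounded in $H^1$ on $[0,\infty)$. It \emph{scatters} if $t_+=\infty$ and $e^{-it\Delta}u(t)$ has a limit in $H^1$ as $t\to\infty$. Negative time is treated symmetrically. When no direction is named, both are meant.
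\end{definition}

Let $Q_0$ be the positive radial solution of
\begin{equation}\label{ell}
-\Delta Q+Q=|Q|^{p-1}Q .
\end{equation}
If $EM^\sigma$ is smaller than its value at $Q_0$, the sign of $K(u_0)$ decides between scattering and blow-up or grow-up \cite{HR,DHR,FXC,AN}. These works follow the method of Kenig and Merle \cite{KM}. The case of equality was first studied in the energy-critical setting \cite{DM}. For \eqref{NLS} the answer is the following.

\begin{theorem}[Threshold without symmetry (Duyckaerts--Roudenko \cite{DR}, Campos--Farah--Roudenko \cite{CFR}, Gustafson--Inui \cite{GIb})]\label{thmDR}
Let $M(u_0)=M(Q_0)$ and $E(u_0)=E(Q_0)$. Up to symmetries, three solutions are exceptional: $e^{it}Q_0$ and two solutions converging to it. Any other solution scatters if $K(u_0)>0$, and blows up or grows up if $K(u_0)<0$.
\end{theorem}

Symmetry can raise the threshold. Let $G$ be a closed subgroup of $O(d)$ and $\chi:G\to U(1)$ a continuous character. We set
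\[
(g\cdot f)(x):=\chi(g)f(g^{-1}x),\qquad H^1_G:=\{f\in H^1(\R^d): g\cdot f=f\text{ for all }g\in G\},
\]
and always assume $H^1_G\ne\{0\}$. The flow preserves $H_G^1$, and we call its elements $G$-invariant. Examples are odd functions and vortices $e^{im\theta}w(r)$. Inui \cite{In} proved scattering and blow-up or grow-up results for invariant solutions strictly below a level determined by the group. See \cite{Ko} for a recent fourth-order analogue.

If $\chi\equiv1$, then $Q_0\in H^1_G$ and the threshold is that of Theorem \ref{thmDR}. For $\chi\not\equiv1$, the only threshold result we know of is one-dimensional.

\begin{theorem}[Odd solutions on the line (Gustafson--Inui \cite{GIa})]\label{thmGI}
Let $d=1$ and let $u_0$ be odd with $M(u_0)=2M(Q_0)$ and $E(u_0)=2E(Q_0)$. If $K(u_0)>0$, then $u$ scatters. If $K(u_0)<0$ and $xu_0\in L^2$, then $u$ blows up.
\end{theorem}

No exceptional solution occurs here because there is no odd ground state. The same phenomenon was found outside an obstacle \cite{DLR} and for repulsive potentials \cite{MMZ,AI}. Gustafson and Inui \cite{GIc} established it for even solutions with a repulsive delta potential at low frequencies, and their paper is our starting point.

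All these threshold results use modulation around a known profile with a non-degenerate linearization. Accordingly, uniqueness of the ground state is the key new ingredient in the recent radial classification \cite{BCMS} for the inverse-square potential. For a general pair $(G,\chi)$, we do not know whether ground states exist, whether they are unique, or whether they are non-degenerate. Our aim is to determine the threshold dynamics without this information.

\subsection{Main result}

Let $C_G$ be the best constant in the Gagliardo--Nirenberg inequality on $H^1_G$:
\begin{equation}\label{GN}
N(f)\le C_G\,T(f)^aM(f)^b\qquad(f\in H^1_G).
\end{equation}
Define positive numbers $N_G,T_G,M_G,E_G$ by
\[
T_G=\frac{2a}{p+1}N_G,\quad M_G=\frac{2b}{p+1}N_G,\quad E_G=\frac{a-1}{p+1}N_G,\quad N_G=C_GT_G^aM_G^b .
\]
The threshold is $EM^\sigma=E_GM_G^\sigma$. By the scaling $u\mapsto \omega^{2/(p-1)}u(\omega^2t,\omega x)$ it suffices to consider
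\begin{equation}\label{ME}\tag{ME}
u_0\in H^1_G,\qquad M(u_0)=M_G,\qquad E(u_0)=E_G .
\end{equation}
A \emph{ground state} is a solution of \eqref{ell} satisfying \eqref{ME}. The set $\cQ_G$ of ground states may be empty.

\begin{theorem}[Special solutions]\label{thmA}
For each $Q\in\cQ_G$ there are $\lambda>0$ and solutions $U_Q^\pm$ satisfying \eqref{ME}, with $xU_Q^\pm(t)\in L^2$, such that
\[
\|U_Q^\pm(t)-e^{it}Q\|_{H^1}\lesssim e^{-\lambda t}\quad\text{for large }t.
\]
The solution $U_Q^-$ has $K>0$ and scatters in negative time. The solution $U^+_Q$ has $K<0$ and blows up in negative time.
\end{theorem}

\begin{theorem}[Classification]\label{thmB}
Assume \eqref{ME}.
\begin{enumerate}
\item If $K(u_0)>0$, then $u$ is global. Either it scatters in positive time, or $u(t)=e^{it_0}U_Q^-(t-t_0)$ for some $Q\in\cQ_G$ and $t_0\in\R$.
\item If $K(u_0)=0$, then $u(t)=e^{it}Q$ for some $Q\in\cQ_G$.
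\item If $K(u_0)<0$, then either $u$ blows up or grows up in positive time, or $u(t)=e^{it_0}U_Q^+(t-t_0)$ for some $Q\in\cQ_G$ and $t_0\in\R$. Grow-up does not occur if $xu_0\in L^2$.
\end{enumerate}
\end{theorem}

The map $u\mapsto\overline{u(-t)}$ replaces $\chi$ by $\bar\chi$ and leaves $C_G$ unchanged, so the theorem also describes negative time. Both $\cQ_G=\emptyset$ and $\cQ_G\neq\emptyset$ occur:

\begin{proposition}\label{propEx}
We have $\cQ_G=\emptyset$, $M_G=|G|M(Q_0)$ and $E_G=|G|E(Q_0)$ in the following cases:
\begin{enumerate}
\item $G=\{1,g\}$ has order two and $\chi(g)=-1$;
\item $G\neq\{1\}$ is a finite reflection group and $\chi=\det$.
\end{enumerate}
If $G$ is connected, then $\cQ_G\ne\emptyset$ for every $\chi$.
\end{proposition}

\begin{corollary}[Dichotomy]\label{corD}
In cases (1) and (2), let $u_0\in H^1_G$ satisfy $M(u_0)=|G|M(Q_0)$ and $E(u_0)=|G|E(Q_0)$. Then $K(u_0)\ne0$. If $K(u_0)>0$, the solution scatters. If $K(u_0)<0$, it blows up or grows up in each time direction, and it blows up when $xu_0\in L^2$.
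\end{corollary}

\begin{remark}
\begin{enumerate}
\item Case (1) extends Theorem \ref{thmGI} to all dimensions, both for $u_0(-x)=-u_0(x)$ and for data odd in one variable.
\item By odd reflection, case (2) is the Dirichlet problem in a chamber of $G$. Examples are a half-space, an orthant, and a wedge of angle $\pi/n$.
\item Taking $G=SO(2)$ and $\chi=e^{im\theta}$, we obtain the threshold dynamics of vortices of any charge, in the plane and about an axis in $\R^3$.
\item For $G=\{1\}$ we recover Theorem \ref{thmDR} without using the uniqueness or the non-degeneracy of $Q_0$.
\end{enumerate}
\end{remark}

\subsection{Idea of proof}

Under \eqref{ME}, $K$ is a multiple of the gap $\mu:=1-T/T_G$. We follow the mechanism of \cite{GIc}, which goes back to \cite{DR,DLR}. There the solution is modulated around $Q_0(|x|-y)$. The gap can tend to zero only if $y\to\infty$, but $|\dot y|\lesssim|\mu|$. The error in the localized virial identity vanishes on the profile, so it is small compared with $\mu$. Hence $\mu$ is integrable in time and $y$ cannot escape.

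The first difficulty is that we have no profile around which to modulate. In the blow-up part of \cite{GIc}, a sharp but unattained Gagliardo--Nirenberg inequality gives a Cauchy--Schwarz inequality of the type introduced by Banica \cite{Ba}. We derive the whole mechanism from such a sharp inequality. The deficit $D\ge0$ in \eqref{GN} is $O(\mu^2)$ at the threshold, and the derivative of a non-negative function with bounded second derivative is controlled by its square root. We apply this to three variations.
\begin{itemize}
\item Linear variations give $\|\partial_t(e^{-it}u)\|_{H^{-1}}\lesssim|\mu|$.
\item Phase variations give Banica's inequality. It bounds the mass flux by $|\mu|$ and replaces the estimate of $\dot y$.
\item Deformations of $\{|x|>R\}$ bound the virial error by $|\mu|$ times the size of $u$ in that region.
\end{itemize}
By the first bound, integrability of $\mu$ makes $e^{-it}u(t)$ converge, and the limit is a ground state. So the two cases $\cQ_G=\emptyset$ and $\cQ_G\ne\emptyset$ are handled together.

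The second difficulty is that a non-scattering solution may split into pieces with smaller symmetry groups, whose interaction has no known sign. As in \cite{In}, we pass to subgroups. We use induction on the number of components of $G$, and we never compute an interaction.

The third difficulty is the spectrum of the linearization at a ground state, which may be complex-valued and degenerate. We combine the trichotomy theorem of Lin and Zeng \cite{LZ} with a linearized virial identity to find exactly one stable direction.

\subsection{Notation}

We write $F(z):=|z|^{p-1}z$ and $\langle f,h\rangle:=\re\int f\bar h$. A dot denotes a time derivative, and $\mu(t):=\mu(u(t))$. We put
\[
e(f):=|\nabla f|^2+|f|^2+|f|^{p+1},\qquad \eta_R(f):=\int_{|x|>R}e(f)\,dx .
\]
Subgroups of $G$ carry the restricted character. Constants may depend on $d,p,G,\chi$. We say that $u$ \emph{converges to} $Q$ if $\|u(t)-e^{it}Q\|_{H^1}\lesssim e^{-ct}$ for some $c>0$ and all large $t$.

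\section{Preliminaries}

\subsection{Variational structure}

We use the scale-invariant ratios and the deficit
\[
\cE_G:=\frac{EM^\sigma}{E_GM_G^\sigma},\qquad \cT_G:=\frac{TM^\sigma}{T_GM_G^\sigma},\qquad D:=N_G\Big(\frac T{T_G}\Big)^a\Big(\frac M{M_G}\Big)^b-N .
\]
By \eqref{GN}, $D\ge0$ on $H^1_G$. The functional $D$ is of class $C^2$ on $H^1\setminus\{0\}$. If $M(f)=M_G$ and $\tau:=T(f)/T_G$, then
\begin{equation}\label{Dprime}
D'(f)=(p+1)\big(-\tau^{a-1}\Delta f+\tau^af-F(f)\big).
\end{equation}
Averaging test functions over $G$ shows that the $H^{-1}$ norm of a $G$-invariant distribution can be computed by testing on $H^1_G$.

\begin{lemma}\label{lemVar}
Let $u_0\in H^1_G\setminus\{0\}$ and $\cE_G(u_0)\le1$. Then $K(u_0)$ has the sign of $1-\cT_G(u_0)$, and it vanishes only if $u_0$ is a rescaled ground state. The sign is preserved by the flow. If $K(u_0)>0$, then $u$ is global and $0<\cT_G(u(t))<\cE_G(u_0)$. If in addition $\cE_G(u_0)<1$, then $\inf_tK(u(t))>0$.
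\end{lemma}

\begin{proof}
Rescale so that $M=M_G$, and put $\tau=T/T_G$ and $n=N/N_G$. Then
\begin{equation}\label{alg}
0\le n\le\tau^a,\qquad (a-1)\cE_G=a\tau-n,\qquad K=T_G(\tau-n)=(a-1)T_G(\cE_G-\tau).
\end{equation}
If $\tau<1$, then $K\ge T_G(\tau-\tau^a)>0$. If $\tau>1$, then $K<0$. If $\tau=1$, then $\cE_G=n=1$ and $K=D=0$. In that case $u_0$ minimizes $D$, and it solves \eqref{ell} by \eqref{Dprime}.

By uniqueness, $K$ can therefore vanish only along a standing wave, so its sign is preserved. When $K>0$ we have $\tau<\cE_G$, which bounds the $H^1$ norm. Finally, if also $\cE_G<1$, then $\tau$ stays in the compact interval $[(a-1)\cE_G/a,\cE_G]\subset(0,1)$.
\end{proof}

Under \eqref{ME}, the identities \eqref{alg} become
\begin{equation}\label{gap}
K=(a-1)T_G\,\mu,\qquad N=N_G(1-a\mu),\qquad D=N_G\big((1-\mu)^a-1+a\mu\big).
\end{equation}
Solutions of \eqref{ell} satisfy $K=0$ by the Pohozaev identity. Thus $f\in H^1_G$ is a ground state if and only if $(M,T,N)(f)=(M_G,T_G,N_G)$. Ground states are bounded and belong to $H^2$, and $Q,\nabla Q$ decay exponentially \cite[Section 8.1]{Caz}.

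\subsection{Virial identity}

Fix a smooth non-increasing function $\zeta$ which equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. For $R\ge1$ set
\[
\varphi_R(x):=\int_0^{|x|}2r\zeta(r/R)\,dr,\qquad \psi_R:=\varphi_R-|x|^2 .
\]
Then
\[
\min(|x|,R)^2\le\varphi_R\le\min(|x|,2R)^2,\qquad |\nabla\varphi_R|^2\lesssim\varphi_R,\qquad \nabla^2\psi_R\le0 .
\]
Moreover $\psi_R$ vanishes for $|x|\le R$, and its derivatives of order $2$, $3$ and $4$ are bounded uniformly in $R$. For $V_R(t):=\int\varphi_R|u(t)|^2$ we have
\begin{equation}\label{vir}
\dot V_R=2\im\int\bar u\,\nabla\varphi_R\cdot\nabla u,\qquad \ddot V_R=8K(u)+A_R(u),
\end{equation}
where
\[
A_R(f):=\int4\sum_{j,k}\partial_j\partial_k\psi_R\re(\partial_jf\,\overline{\partial_kf})-\Delta^2\psi_R|f|^2-\frac{2(p-1)}{p+1}\Delta\psi_R|f|^{p+1}\,dx .
\]
In particular $|A_R|\lesssim\eta_R$. If $xu_0\in L^2$, then \eqref{vir} also holds with $\varphi_\infty=|x|^2$ and $A_\infty=0$.

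\subsection{Orbits of a profile}

\begin{lemma}\label{lemOrb}
Let $h_n$ be bounded in $H^1_G$ and $h_n(\cdot+x_n)\rightharpoonup\phi\ne0$. After passing to a subsequence and changing $x_n$ by a convergent sequence (which translates $\phi$), the following hold.
\begin{enumerate}
\item There is an open subgroup $G'$, of index $k<\infty$, which fixes every $x_n$, and $|gx_n-x_n|\to\infty$ for $g\notin G'$. Moreover $\phi\in H^1_{G'}$.
\item The functions $\Phi_n:=\sum_{g\in G/G'}g\cdot[\phi(\cdot-x_n)]$ and $r_n:=h_n-\Phi_n$ belong to $H^1_G$, and
\[
Z(h_n)=kZ(\phi)+Z(r_n)+o(1)\qquad\text{for }Z=M,T,N .
\]
\item $N_G\le kN_{G'}$. The same then holds for $T_G$, $M_G$ and $E_G$.
\end{enumerate}
\end{lemma}

\begin{proof}
For every $g\in G$ we have $h_n(\cdot+gx_n)\rightharpoonup g\cdot\phi$. Hence, if the $m$ sequences $g_1x_n,\dots,g_mx_n$ diverge from one another, then $mM(\phi)\le\sup_nM(h_n)$.

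Let $G^0$ be the identity component of $G$, and let $y_n$ be the component of $x_n$ orthogonal to the fixed subspace of $G^0$. Suppose that $|y_n|\to\infty$ and $y_n/|y_n|\to\omega$ along a subsequence. The orbit $G^0\omega$ is connected and is not a point, so it is infinite. Choosing $g_j\in G^0$ with distinct $g_j\omega$, we could take $m$ arbitrarily large. This is impossible, so $y_n$ is bounded, and we subtract it from $x_n$.

Now $gx_n$ depends only on the class of $g$ in the finite group $G/G^0$. Along a subsequence, each $|gx_n-x_n|$ is bounded or tends to infinity. The elements for which it is bounded form an open subgroup $G'$. Replacing $x_n$ by its average over $G'$ gives (1). Statement (2) follows from weak convergence and the Brezis--Lieb lemma, applied at the $k$ diverging centers.

Finally, form $\Phi_n$ from an arbitrary element of $H^1_{G'}$ instead of $\phi$, and insert it in \eqref{GN}. In the limit we get $C_{G'}\le k^{a+b-1}C_G$. Since $C_GN_G^{a+b-1}$ does not depend on $G$, this is (3).
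\end{proof}

\subsection{Strichartz estimates and profile decomposition}

Let $S(I):=L^q(I;L^{p+1}(\R^d))$, where $q:=\frac{2(p^2-1)}{4-(d-2)(p-1)}>2$. We recall three facts, none of which involves a threshold (see \cite{FXC}, and \cite{Caz} for the scattering theory).

\begin{enumerate}
\item[(S1)] We have $\|e^{it\Delta}f\|_{S(\R)}\lesssim\|f\|_{\dot H^{s_c}}$, where $s_c=\frac d2-\frac2{p-1}\in(0,1)$. If $\|e^{it\Delta}u_0\|_{S(0,\infty)}$ is small, then $\|u\|_{S(0,\infty)}$ is at most twice as large. A solution scatters in positive time if and only if $\|u\|_{S(0,t_+)}<\infty$. Each $\phi\in H^1$ is the asymptotic state at $+\infty$ of exactly one solution. The same holds in negative time.
\item[(S2)] For each $A$ there are $\eps,C>0$ with the following property. Suppose that $w\in C([0,\infty);H^1)$, $\|w\|_{S(0,\infty)}\le A$ and
\[
\|i\partial_tw+\Delta w+F(w)\|_{L^{q/p}_tL_x^{(p+1)/p}}+\|e^{it\Delta}(u_0-w(0))\|_{S(0,\infty)}\le\eps .
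\]
Then $\|u\|_{S(0,\infty)}\le C$.
\item[(S3)] A bounded sequence in $H^1$ has a subsequence of the form
\[
f_n=\sum_{j\le J}e^{it_n^j\Delta}\phi^j(\cdot-x_n^j)+W_n^J,\qquad \lim_{J\to\infty}\limsup_{n\to\infty}\|e^{it\Delta}W_n^J\|_{S(\R)}=0 .
\]
Here $e^{-it_n^j\Delta}f_n(\cdot+x_n^j)\rightharpoonup\phi^j$ and $\sum_j\|\phi^j\|_{H^1}^2<\infty$. For each $j$, either $t_n^j\equiv0$ or $t_n^j\to\pm\infty$. For $j\ne l$, $|t_n^j-t_n^l|+|x_n^j-x_n^l|\to\infty$.
\end{enumerate}

\begin{lemma}\label{lemNP}
Let $u_n$ be global solutions whose data $f_n$ are bounded in $H^1$.
\begin{enumerate}
\item Suppose that $\|u_n\|_{S(\R)}\to\infty$. Along a subsequence there are $x_n$ and $t_n$, with $t_n\equiv0$ or $t_n\to\pm\infty$, such that $e^{-it_n\Delta}f_n(\cdot+x_n)\rightharpoonup\phi$ and the solution $U$ defined by $\|U(t_n)-e^{it_n\Delta}\phi\|_{H^1}\to0$ fails to scatter in at least one direction.
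\item Suppose that $\|f_n-\sum_{j\le k}\phi^j(\cdot-x_n^j)\|_{H^1}\to0$, where $|x_n^j-x_n^l|\to\infty$ for $j\neq l$. If the solutions with data $\phi^j$ scatter in positive time, then $\|u_n\|_{S(0,\infty)}$ is bounded for large $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply (S3), and suppose that all the corresponding solutions $U^j$ scatter. By (S1), $\sum_j\|U^j\|_{S(\R)}^2<\infty$. Put
\[
w_n^J:=\sum_{j\le J}U^j(t+t_n^j,x-x_n^j).
\]
Approximate each $U^j$ in $S(\R)$ by a function compactly supported in space-time. The translated approximants have disjoint supports for large $n$. Since $q,p+1\ge2$, it follows that $\limsup_n\|w_n^J\|_{S(\R)}^2\le\sum_j\|U^j\|_{S(\R)}^2$. It also follows that the error of $w_n^J$ in the equation tends to zero in $L_t^{q/p}L_x^{(p+1)/p}$. For large $J$ and $n$, (S2) bounds $\|u_n\|_{S(\R)}$, a contradiction. This proves (1). The same argument on $(0,\infty)$ with $J=k$ proves (2).
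\end{proof}

\section{Estimates in terms of the gap}

\subsection{Three variations of the deficit}

In this subsection $f$ satisfies \eqref{ME} and $\mu=\mu(f)$. Note that $T(f)\ge2E_G>0$. If $|\mu|\le m_0$, then $f$ is bounded in $H^1$ and, by \eqref{gap},
\begin{equation}\label{Dsmall}
0\le D(f)\lesssim_{m_0}\mu^2 .
\end{equation}

\begin{lemma}\label{lemSpeed}
If $|\mu|\le m_0$, then $\|\Delta f-f+F(f)\|_{H^{-1}}\lesssim_{m_0}|\mu|$.
\end{lemma}

\begin{proof}
The second derivative of $D$ is bounded on a ball of radius $s_0$ about $f$, with $s_0$ and the bound depending only on $m_0$. For $h\in H^1_G$ of norm one and $|s|\le s_0$,
\[
0\le D(f+sh)\le C\mu^2+s\langle D'(f),h\rangle+Cs^2 .
\]
Take $s=\pm s_0|\mu|/m_0$, or let $s\to0$ if $\mu=0$. This gives $\|D'(f)\|_{H^{-1}}\lesssim|\mu|$. Since $\tau=1-\mu$, the claim follows from \eqref{Dprime}.
\end{proof}

\begin{lemma}\label{lemFlux}
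Let $\psi$ be real, radial and locally Lipschitz, with $f\nabla\psi\in L^2$. Then, with no restriction on $\mu$,
\[
\Big|\im\int\bar f\,\nabla\psi\cdot\nabla f\Big|\lesssim|\mu|\,\|f\nabla\psi\|_{L^2}.
\]
\end{lemma}

\begin{proof}
The function $e^{is\psi}f$ belongs to $H^1_G$ and has the same $M$ and $N$ as $f$. By \eqref{GN} and \eqref{gap}, for all $s\in\R$,
\[
T_G(1-\mu)+2s\im\int\bar f\,\nabla\psi\cdot\nabla f+s^2\|f\nabla\psi\|_{L^2}^2\ge T_G(1-a\mu)^{1/a}.
\]
We have $1-\mu-(1-a\mu)^{1/a}\lesssim\mu^2$ on the whole range $\mu\le1/a$. The discriminant gives the result.
\end{proof}

In particular, solutions satisfying \eqref{ME} obey
\begin{equation}\label{Vdot}
|\dot V_R|\lesssim|\mu|\,V_R^{1/2}\lesssim R|\mu| .
\end{equation}
The first inequality also holds for $R=\infty$ when $xu_0\in L^2$.

\begin{lemma}\label{lemTail}
If $|\mu|\le m_0$ and $R\ge1$, then $|A_R(f)|\lesssim_{m_0}|\mu|\,\eta_R(f)^{1/2}$.
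\end{lemma}

\begin{proof}
Write $\eta=\eta_R(f)\lesssim1$ and $\psi=\psi_R$. If $\eta^{1/2}\le|\mu|$, the bound $|A_R|\lesssim\eta$ suffices. So assume $|\mu|<\eta^{1/2}$.

For $|s|\le s_0$, with $s_0$ small and independent of $R$, the map $\Psi_s(x):=x+s\nabla\psi(x)$ is a diffeomorphism of $\R^d$ commuting with $O(d)$. Let $J_s:=\det(I+s\nabla^2\psi)$ and define $f_s\in H^1_G$ by $f_s\circ\Psi_s=J_s^{-1/2}f$. A change of variables gives $M(f_s)=M_G$ and
\[
T(f_s)=\int\Big|(I+s\nabla^2\psi)^{-1}\Big(\nabla f-\tfrac12f\,\nabla\log J_s\Big)\Big|^2dx,\qquad N(f_s)=\int J_s^{-\frac{p-1}2}|f|^{p+1}dx .
\]
These integrands are smooth in $s$, and they do not depend on $s$ for $|x|\le R$. Hence the first two $s$-derivatives of $T(f_s)$ and $N(f_s)$ are $O(\eta)$. After decreasing $s_0$, $T(f_s)$ stays away from zero, so $\frac{d^2}{ds^2}D(f_s)=O(\eta)$. The first derivatives at $s=0$ are
\[
T_1=\int-2\sum_{j,k}\partial_j\partial_k\psi\re(\partial_jf\,\overline{\partial_kf})+\tfrac12\Delta^2\psi|f|^2\,dx,\qquad N_1=-\frac{p-1}2\int\Delta\psi|f|^{p+1}dx .
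\]
Therefore
\[
D_1:=\frac d{ds}\Big|_{s=0}D(f_s)=\frac{p+1}2(1-\mu)^{a-1}T_1-N_1=-\frac{p+1}4A_R(f)+O(|\mu|\eta).
\]
By \eqref{Dsmall}, $0\le D(f_s)\le C\mu^2+sD_1+C\eta s^2$ for $|s|\le s_0$. Take $s=\pm s_0|\mu|\eta^{-1/2}$, or let $s\to0$ if $\mu=0$. We obtain $|D_1|\lesssim|\mu|\eta^{1/2}$, and the lemma follows.
\end{proof}

\subsection{Convergence to a ground state}

\begin{lemma}\label{lemConv}
Let $u$ satisfy \eqref{ME} and exist on $[0,\infty)$. If $\int_t^\infty|\mu|\lesssim e^{-ct}$ for some $c>0$, then $u$ converges to some $Q\in\cQ_G$, and $xu(t)\in L^2$.
\end{lemma}

\begin{proof}
By the local theory there are $\delta,m_0>0$ such that $|\mu(s)|\le1$ implies $|\mu|\le m_0$ on $[s,s+\delta]$. For large $t$, the interval $[t-\delta,t]$ contains such an $s$. So $u$ is bounded in $H^1$ on $[0,\infty)$.

By Lemma \ref{lemSpeed}, $v:=e^{-it}u$ satisfies $\|\dot v\|_{H^{-1}}\lesssim|\mu|$. Thus $v(t)$ tends exponentially in $H^{-1}$ to some $Q\in H^1_G$. By interpolation, the convergence is also exponential in $L^2$ and $L^{p+1}$. By \eqref{gap}, $\mu(t)$ converges exponentially, and its limit is $0$ because it is integrable. Hence $M(Q)=M_G$, $N(Q)=N_G$ and $T(Q)\le T_G$. Now \eqref{GN} forces $T(Q)=T_G$, so $Q\in\cQ_G$. The rate in $H^1$ follows from
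\[
T(v-Q)=-T_G\,\mu+2\langle\Delta Q,v-Q\rangle .
\]
Finally, \eqref{Vdot} gives $V_R(t)^{1/2}\le\|xQ\|_{L^2}+C\int_t^\infty|\mu|$ for every $R$. Let $R\to\infty$.
\end{proof}

\begin{lemma}\label{lemHom}
Let $u$ be global and satisfy \eqref{ME}. If both $u$ and $\overline{u(-t)}$ converge to ground states, then $K(u)\equiv0$.
\end{lemma}

\begin{proof}
The orbit is precompact in $H^1$. By Lemma \ref{lemTail} there is $R$ such that $|A_R(u(t))|\le4|K(u(t))|$ for all $t$. Since $K$ has a fixed sign, \eqref{vir} and \eqref{Vdot} give
\[
\int_{-t}^t|K(u(s))|\,ds\lesssim R\,(|\mu(t)|+|\mu(-t)|)\to0 .\qedhere
\]
\end{proof}

\section{Proof of scattering}

\begin{proposition}\label{propS}
Let $u$ be a $G$-invariant solution with $M(u)=M_G$, $E(u)\le E_G$ and $K(u)>0$. If $u$ does not scatter in positive time, then $E(u)=E_G$ and $u$ converges to a ground state.
\end{proposition}

Scattering strictly below the threshold is the subject of \cite{In}. We include it because the induction needs it in this form.

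We argue by induction on the number of connected components of $G$, which is finite. A proper open subgroup has fewer components, and a connected group has no such subgroup. So we assume the proposition for all proper open subgroups of $G$ and all their characters. For $\ell\in(0,1]$, consider the statement
\begin{equation}\tag*{$\mathrm H(\ell)$}
\text{every $G$-invariant solution with $K>0$ and $\cE_G<\ell$ scatters.}
\end{equation}

\subsection{Compactness}

\begin{lemma}\label{lemPS}
Assume $\mathrm H(\ell)$. Let $u_n$ be $G$-invariant solutions with
\[
M(u_n)=M_G,\qquad K(u_n)>0,\qquad \cE_G(u_n)\le1,\qquad \limsup_n\cE_G(u_n)\le\ell .
\]
Suppose that $\|u_n\|_{S(0,\infty)}$ and $\|u_n\|_{S(-\infty,0)}$ tend to infinity. Then, along a subsequence, there are $G'$, $x_n$, $\phi$ and $\Phi_n$ as in Lemma \ref{lemOrb} such that $\|u_n(0)-\Phi_n\|_{H^1}\to0$. The solution with data $\phi$ scatters in neither direction. If $G'\ne G$, then $\ell=1$ and $K(u_n(0))\to0$.
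\end{lemma}

\begin{proof}
Let $f_n=u_n(0)$, so that $T(f_n)<T_G$. Take $t_n,x_n,\phi,U$ from Lemma \ref{lemNP}(1). Then $\phi\neq0$, and we apply Lemma \ref{lemOrb} to $h_n=e^{-it_n\Delta}f_n$. By uniqueness, $U$ is $G'$-invariant. With $\tilde r_n:=e^{it_n\Delta}r_n\in H^1_G$ we have
\begin{equation}\label{dec}
M_G=kM(U)+M(r_n)+o(1),\qquad E(f_n)=kE(U)+E(\tilde r_n)+o(1).
\end{equation}
For $t_n\equiv0$ this is Lemma \ref{lemOrb}(2). For $t_n\to\pm\infty$ we also use $E(U)=\frac12T(\phi)$ and $\|e^{it_n\Delta}\Phi_n\|_{L^{p+1}}\to0$. Since $T(r_n)\le T_G+o(1)$ and $M(r_n)\le M_G+o(1)$, \eqref{GN} gives
\begin{equation}\label{rem}
E(\tilde r_n)\ge\Big(\frac12-\frac1{2a}-o(1)\Big)T(r_n).
\end{equation}

There is a time $t$ with $kT(U(t))\le T_G$. If $t_n\equiv0$, take $t=0$. Otherwise $kT(U(t_n))\to2kE(U)\le2E_G<T_G$. By Lemma \ref{lemOrb}(3), $\cT_{G'}(U(t))\le1$. In particular $E(U)>0$ by \eqref{alg}, and
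\[
\cE_{G'}(U)\le\frac{kE(U)}{E_G}\Big(\frac{kM(U)}{M_G}\Big)^\sigma\le\ell .
\]
If $r_n$ does not tend to $0$ in $H^1$, the last inequality is strict by \eqref{dec} and \eqref{rem}. Then $K(U)>0$ by Lemma \ref{lemVar}, and $U$ scatters, by $\mathrm H(\ell)$ if $G'=G$ and by the induction hypothesis otherwise. This contradicts the choice of $U$. Hence $r_n\to0$.

If $t_n\to\infty$, then $\|e^{it\Delta}f_n\|_{S(0,\infty)}\to0$, contrary to (S1) and our assumption. Likewise $t_n\to-\infty$ is impossible. So $t_n\equiv0$. By Lemma \ref{lemNP}(2) and its time reverse, $U$ scatters in neither direction.

Let $G'\ne G$. We have $K(\phi)\ge0$. If $K(\phi)>0$, the induction hypothesis shows that a rescaling of $U$ satisfies \eqref{ME} for $G'$ and converges to ground states in both directions. This contradicts Lemma \ref{lemHom}. Hence $K(\phi)=0$. It follows that $\ell\ge\cE_{G'}(\phi)=1$ and $K(f_n)\to kK(\phi)=0$.
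\end{proof}

\begin{corollary}\label{corTight}
Assume $\mathrm H(\ell)$. Let $u$ be $G$-invariant with $M(u)=M_G$, $K(u)>0$ and $\cE_G(u)\le\ell$. Suppose that $u$ does not scatter in positive time. For every $\eps>0$ there are $\rho\ge1$ and $X:[0,\infty)\to\R^d$ such that
\begin{equation}\label{ann}
\int_{||x|-|X(t)||>\rho}e(u(t))\,dx\le\eps\qquad(t\ge0).
\end{equation}
If $\inf_{t\ge0}K(u(t))>0$, the domain of integration can be taken to be $\{|x-X(t)|>\rho\}$.
\end{corollary}

\begin{proof}
Otherwise there are times $s_n$ at which no center works with $\rho=n$. By continuity of $u$ in $H^1$, $s_n\to\infty$. So Lemma \ref{lemPS} applies to $u(s_n+\cdot)$. All the centers $gx_n$ of $\Phi_n$ have the same norm, so $X(s_n)=x_n$ works for large $n$, a contradiction. If $\inf K>0$, then $G'=G$ and there is only one center.
\end{proof}

\subsection{Elimination of critical elements with a gap}

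\begin{lemma}\label{lemRig}
Assume $\mathrm H(\ell)$. Let $u$ be $G$-invariant with $M(u)=M_G$, $\cE_G(u)\le\ell$ and $\kappa:=\inf_{t\ge0}K(u(t))>0$. Then $u$ scatters in positive time.
\end{lemma}

\begin{proof}
Suppose not. The momentum $P$ of $u$ is fixed by $G$, so the Galilean transform with data $e^{-ix\cdot P/M_G}u_0$ is $G$-invariant. If $P\ne0$, the transform lowers $T$ and $E$. The new solution then scatters by Lemma \ref{lemVar} and $\mathrm H(\ell)$. Its $S$-norm equals that of $u$, a contradiction. So $P=0$.

Take $\rho$ and $X$ from the second part of Corollary \ref{corTight}, with $\eps$ small. The function $X$ is locally bounded by continuity of $u$. For $t_1>0$ let $R:=\rho+\sup_{[0,t_1]}|X|$, so that $\eta_R(u)\le\eps$ on $[0,t_1]$. On this interval, $z(t):=\frac12\int\nabla\varphi_R|u|^2$ satisfies
\[
\dot z=2P+O(\eps)=O(\eps),\qquad z=M_GX+O(\rho+\eps R).
\]
For small $\eps$ we deduce $R\lesssim|X(0)|+\rho+\eps t_1$. By \eqref{vir}, $\ddot V_R\ge8\kappa-C\eps\ge4\kappa$ and $|\dot V_R|\lesssim R$. Hence
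\[
\kappa t_1\lesssim|X(0)|+\rho+\eps t_1,
\]
with a constant independent of $\eps$ and $t_1$. This is false for $\eps\ll\kappa$ and large $t_1$.
\end{proof}

\begin{corollary}\label{corH1}
The statement $\mathrm H(1)$ holds.
\end{corollary}

\begin{proof}
Let $\mathcal B(\ell)$ be the supremum of $\|u\|_{S(\R)}$ over $G$-invariant solutions with $M=M_G$, $K>0$ and $\cE_G\le\ell$. By Lemma \ref{lemVar} and (S1), it is finite for small $\ell$. Put $\ell_c:=\sup\{\ell\le1:\mathcal B(\ell)<\infty\}$. Then $\mathrm H(\ell_c)$ holds.

Suppose $\ell_c<1$. After time translations, we find a sequence as in Lemma \ref{lemPS} with $\ell=\ell_c$. Necessarily $G'=G$. The limit $\phi$ has mass $M_G$, with $\cE_G(\phi)\le\ell_c$ and $\cT_G(\phi)\le1$. By Lemmas \ref{lemVar} and \ref{lemRig}, its solution scatters in positive time. This contradicts Lemma \ref{lemPS}.
\end{proof}

\subsection{Critical elements at the threshold}

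\begin{proof}[Proof of Proposition \ref{propS}]
By Corollary \ref{corH1}, $u$ satisfies \eqref{ME}, and $0<\mu<1$. By Lemma \ref{lemRig}, there are $s_n\to\infty$ with $\mu(s_n)\to0$. Using Lemma \ref{lemTail}, fix $\eps\le M_G/4$ so that $\eta_R(u(t))\le\eps$ implies $\ddot V_R(t)\ge4K(u(t))$. Take $\rho$ and $X$ as in \eqref{ann}. For $0\le t_1<t_2$ set $\Theta:=\int_{t_1}^{t_2}\mu$.

We first bound the distance that the mass can travel. Let $\theta_L(x):=\min\{1,(|x|/L-1)_+\}$. By Lemma \ref{lemFlux},
\[
\Big|\frac d{dt}\int\theta_L|u|^2\Big|\le\frac{C_1\mu}L .
\]
Choose $L:=|X(t_1)|+\rho+4C_1\Theta/M_G$. Then $\int\theta_L|u(t_1)|^2\le\eps$, and so
\[
\int_{|x|>2L}|u(t)|^2\le\frac{M_G}2\qquad(t_1\le t\le t_2).
\]
The annulus $\{||x|-|X(t)||\le\rho\}$ carries mass at least $3M_G/4$. Hence $|X(t)|\le2L+\rho$. With $R:=2L+2\rho$ we get $\eta_R(u)\le\eps$ on $[t_1,t_2]$.

Now \eqref{vir}, \eqref{gap} and \eqref{Vdot} give
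\begin{equation}\label{main}
\Theta\lesssim R\,(\mu(t_1)+\mu(t_2))\lesssim(|X(t_1)|+\rho+\Theta)(\mu(t_1)+\mu(t_2)).
\end{equation}
Fix $t_1=s_m$ with $m$ large, and take $t_2=s_n$ with $n>m$. The term $\Theta$ on the right is absorbed. Letting $n\to\infty$, we find $\int_{t_1}^\infty\mu<\infty$.

Consequently a single $R$ satisfies $\eta_R(u(t))\le\eps$ for all $t\ge t_1$. The first inequality of \eqref{main} on $[t,s_n]$ then yields $\int_t^\infty\mu\lesssim R\mu(t)$ for $t\ge t_1$. So $\int_t^\infty\mu$ decays exponentially, and Lemma \ref{lemConv} applies. This completes the induction.
\end{proof}

\section{Proof of blow-up}

For negative $K$, the virial error is controlled by the exterior mass alone.

\begin{lemma}\label{lemNeg}
For each $m_0$ there is $\eps>0$ with the following property. If $f$ satisfies \eqref{ME}, $-m_0\le\mu(f)<0$, $R\ge1$ and $\int_{|x|>R/2}|f|^2\le\eps$, then $A_R(f)\le4|K(f)|$.
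\end{lemma}

\begin{proof}
By the H\"older and Sobolev inequalities, $\int_{|x|>R/2}|f|^{p+1}\lesssim\eps^\theta$ for some $\theta\in(0,\frac12]$. Since $\nabla^2\psi_R\le0$, we have $A_R(f)\le C\eps^\theta$. If $|\mu|\ge\eps^{\theta/2}$, this gives $A_R(f)\le C\eps^{\theta/2}|\mu|$.

Suppose $|\mu|<\eps^{\theta/2}$. Test the bound of Lemma \ref{lemSpeed} against $(1-\zeta(2|x|/R))^2f$. We obtain $\eta_R(f)\lesssim|\mu|+\eps^\theta\lesssim\eps^{\theta/2}$. Lemma \ref{lemTail} then gives $|A_R(f)|\lesssim\eps^{\theta/4}|\mu|$. In both cases the claim follows for small $\eps$.
\end{proof}

\begin{proposition}\label{propB}
Let $u$ satisfy \eqref{ME} and $K(u_0)<0$, and exist on $[0,\infty)$. Assume that $xu_0\in L^2$, or that $u$ is bounded in $H^1$ on $[0,\infty)$. Then $u$ converges to a ground state.
\end{proposition}

\begin{proof}
Suppose that $\ddot V_R\le4K(u)$ on an interval $[0,t_1)$. By \eqref{gap} and \eqref{Vdot},
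\[
\frac d{dt}V_R^{1/2}\le C|\mu|\le-C'\ddot V_R .
\]
We integrate this as long as $\dot V_R>0$. Afterwards $V_R$ decreases, by concavity. Thus
\begin{equation}\label{Vbd}
V_R(t)^{1/2}\le V_R(0)^{1/2}+C'|\dot V_R(0)|\qquad(0\le t<t_1).
\end{equation}

If $xu_0\in L^2$, this applies with $R=\infty$ and $t_1=\infty$. Suppose instead that $u$ is bounded, and take $\eps$ from Lemma \ref{lemNeg}. Since $\int_{|x|>R/2}|u|^2\le4V_R/R^2$, we have $\ddot V_R\le4K(u)$ as long as $V_R\le\eps R^2/4$. By dominated convergence and \eqref{Vdot}, the right side of \eqref{Vbd} is $o(R)$ as $R\to\infty$. A continuity argument therefore gives $t_1=\infty$ for large $R$.

In both cases $V_R$ is positive, concave and bounded on $[0,\infty)$. Hence $\dot V_R\ge0$, and
\[
\int_t^\infty|\mu|\lesssim\dot V_R(t)\lesssim|\mu(t)|\sup_{s\geq0}V_R(s)^{1/2}.
\]
So $\int_t^\infty|\mu|$ decays exponentially, and Lemma \ref{lemConv} applies.
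\end{proof}

\section{Special solutions}

Fix $Q\in\cQ_G$. If $u=e^{it}(Q+v)$, then
\begin{equation}\label{veq}
\dot v=\cL v+i\mathcal R(v),\qquad \cL:=-iL,\qquad L:=-\Delta+1-F'(Q),
\end{equation}
where $\mathcal R(v):=F(Q+v)-F(Q)-F'(Q)v$. These operators are real-linear. We put $B(f,h):=\langle Lf,h\rangle$ on $H^1_G$, and write $L^2_G$ for the $G$-invariant functions in $L^2$.

\subsection{The linearized flow}

We use the following case of \cite[Theorem 2.2]{LZ}. Let $\mathcal H$ be a real Hilbert space and $J:\mathcal H^*\supset D(J)\to\mathcal H$ anti-self-dual. Let $L:\mathcal H\to\mathcal H^*$ be bounded and symmetric, with finite-dimensional kernel. Assume $\mathcal H=\mathcal H_-\oplus\ker L\oplus\mathcal H_+$, where $L$ is negative on the finite-dimensional space $\mathcal H_-$ and coercive on the closed subspace $\mathcal H_+$. Then $e^{tJL}$ is a $C^0$ group preserving $\langle L\cdot,\cdot\rangle$, and there is an invariant splitting
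\[
\mathcal H=E^u\oplus E^c\oplus E^s,\qquad \dim E^u=\dim E^s\le\dim\mathcal H_- .
\]
The spaces $E^u$ and $E^s$ correspond to the eigenvalues with positive and negative real part. The space $E^c$ is the $L$-orthogonal complement of $E^u\oplus E^s$, and the group grows at most polynomially on it.

\begin{lemma}\label{lemLin}
There are $\lambda>0$ and $Y\in H^1_G$ with $\cL Y=-\lambda Y$ and $\langle F(Q),Y\rangle>0$. There is a bounded projection $\Pi$ of $L^2_G$ onto $\R Y$, commuting with $e^{t\cL}$, such that for some $k_0$
\begin{equation}\label{poly}
\|e^{-t\cL}(1-\Pi)\|_{L^2_G\to L^2_G}\lesssim(1+t)^{k_0}\qquad(t\ge0).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the Morse index is one.} For $h\in H^1_G$, let $\tau_1$ and $m_1$ be the derivatives of $T/T_G$ and $M/M_G$ at $Q$ in the direction $h$. Since $Q$ minimizes $D$,
\[
0\le D''(Q)[h,h]=(p+1)B(h,h)+N_G\big\{(a\tau_1+bm_1)^2-a\tau_1^2-bm_1^2\big\}.
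\]
By \eqref{ell}, $a\tau_1+bm_1=(p+1)\langle F(Q),h\rangle/N_G$ and $LQ=-(p-1)F(Q)$. Hence $B(Q,Q)<0$, and $B\ge0$ on the $B$-orthogonal complement of $Q$. So $B$ has index one, and it is non-negative on the $B$-orthogonal complement of any negative vector. Since $L$ is a compact perturbation of $1-\Delta:H^1_G\to(H^1_G)^*$, the quoted theorem applies with $J=-i$ and $\dim\mathcal H_-=1$.

\emph{Step 2: exponential growth.} Let $W:=\frac d2Q+x\cdot\nabla Q$ and $\xi:=i|x|^2Q$. Both lie in $H^1_G$, by the decay of $Q$ and elliptic regularity. A direct computation gives $L\xi=-4iW$. Hence $\cL\xi=-4W$ and $B(W,\xi)=0$. Differentiating $E+\frac12M$ twice along $e^{sd/2}Q(e^sx)$, we get
\[
B(W,W)=2(1-a)T_G<0 .
\]
Write $h(t):=e^{t\cL}W=\kappa(t)W+h^\perp(t)$ with $B(h^\perp,W)=0$. As $B(h,h)<0$ is conserved, we have $\kappa(t)>0$ and $0\le B(h^\perp,h^\perp)\lesssim\kappa^2$. Put $y(t):=-B(h(t),\xi)=-B(h^\perp(t),\xi)$. The Cauchy--Schwarz inequality on the complement of $W$ gives $|y|\lesssim\kappa$. Therefore
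\[
\dot y=B(h,\cL\xi)=-4\kappa B(W,W)\gtrsim|y|,\qquad \dot y>0,\qquad y(0)=0 .
\]
So $y$ grows exponentially, and $\dim E^u=\dim E^s=1$.

Write $E^s=\R Y$ and $E^u=\R Z$. Conservation of $B$ gives $B(Y,Y)=B(Z,Z)=0$. Then $B(Y,Z)\ne0$, since $Y\notin E^c$. By conservation again, the two eigenvalues are $-\lambda$ and $\lambda$ for some $\lambda>0$.

Suppose $\langle F(Q),Y\rangle=0$. Then $Y$ is a null vector in the complement of $Q$, where $B\ge0$. By the Cauchy--Schwarz inequality $LY=0$, which is false. So we may normalize $\langle F(Q),Y\rangle>0$.

\emph{Step 3: bounds in $L^2$.} Since $LZ=\lambda iZ$ and $LY=-\lambda iY$, the projections of the splitting onto $E^s$ and $E^u$ are
\[
\Pi f=\frac{\langle f,iZ\rangle}{\langle Y,iZ\rangle}Y,\qquad \Pi'f=\frac{\langle f,iY\rangle}{\langle Z,iY\rangle}Z .
\]
For $t\ge0$, the operators $e^{-t\cL}(1-\Pi)$ and $e^{t\cL}(1-\Pi')$ are polynomially bounded on $H^1_G$. The adjoint of the first for $\langle\cdot,\cdot\rangle$ is $i\,e^{t\cL}(1-\Pi')\,i^{-1}$. So the first is also polynomially bounded on $(H^1_G)^*$. Interpolation gives \eqref{poly}.
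\end{proof}

\subsection{Existence and uniqueness}

Since $F$ need not be $C^2$, we compare solutions in $L^2$. Let $\alpha:=\min(1,p-1)$.

\begin{lemma}\label{lemStep}
Let $v_1,v_2$ be $G$-invariant solutions of \eqref{veq} and $w:=v_1-v_2$.
\begin{enumerate}
\item Let $0\le s\le1$. If $\|v_j\|_{H^1}\le\delta$ on $[t-s,t]$ with $\delta$ small, then
\[
\|w(t-s)-e^{-s\cL}w(t)\|_{L^2}\lesssim\delta^\alpha\|w(t)\|_{L^2}.
\]
\item Let $\gamma>0$. If $\|v_j(t)\|_{H^1}\le e^{-\gamma t}$ on $[t_0,t_1]$ with $t_0$ large, then
\[
\|w(t_0)\|_{L^2}\lesssim_\gamma e^{\lambda(t_1-t_0)}\|w(t_1)\|_{L^2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
With $V:=|v_1|+|v_2|$ we have
\[
|\mathcal R(v_1)-\mathcal R(v_2)|\lesssim(|Q|^{p-1-\alpha}V^\alpha+V^{p-1})|w| .
\]
Hence the left side has $L^{(p+1)/p}$ norm at most $C\delta^\alpha\|w\|_{L^{p+1}}$. Since $F'(Q)$ is bounded, $e^{t\cL}$ satisfies the Strichartz estimates on unit time intervals. Use the admissible pair $(q_0,p+1)$, where $q_0>2$. The Duhamel formula gives first $\|w\|_{L^{q_0}_tL^{p+1}_x}\lesssim\|w(t)\|_{L^2}$, and then (1).

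By \eqref{poly}, $\|f\|_*:=\sup_{s\ge0}e^{-\lambda s}\|e^{-s\cL}f\|_{L^2}$ is an equivalent norm on $L^2_G$. By (1), a backward step of length $s\le1$ from time $t$ multiplies $\|w\|_*$ by at most $e^{\lambda s}(1+Ce^{-\alpha\gamma t})$. The product of the second factors over successive unit steps is bounded, which gives (2).
\end{proof}

\begin{lemma}\label{lemUniq}
Let $v_1,v_2$ be $G$-invariant solutions of \eqref{veq} which decay exponentially in $H^1$ as $t\to\infty$. Then
\[
v_1(t)-v_2(t)=\beta e^{-\lambda t}Y+o(e^{-\lambda t})\quad\text{in }L^2
\]
for some $\beta\in\R$. If $\beta=0$, then $v_1=v_2$.
\end{lemma}

\begin{proof}
Let $w_n:=(v_1-v_2)(n)$. By Lemma \ref{lemStep}(1) there is $\nu>0$ such that, for large $n$,
\[
w_n=e^{-\cL}w_{n+1}+\rho_n,\qquad \|\rho_n\|_{L^2}\lesssim e^{-\nu n}\|w_{n+1}\|_{L^2}.
\]
Suppose $\|w_n\|_{L^2}\lesssim e^{-\gamma n}$ with $\gamma>0$. Decreasing $\gamma$ slightly, we may assume $\gamma+\nu\ne\lambda$. By \eqref{poly},
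\[
(1-\Pi)w_n=\sum_{j\ge n}e^{-(j-n)\cL}(1-\Pi)\rho_j=O(e^{-(\gamma+\nu)n}).
\]
Moreover $e^{\lambda(n+1)}\Pi w_{n+1}-e^{\lambda n}\Pi w_n=-e^{\lambda n}\Pi\rho_n$. If $\gamma+\nu<\lambda$, summation gives $w_n=O(e^{-(\gamma+\nu)n})$, and we repeat the argument with this better rate. After finitely many steps $\gamma+\nu>\lambda$. Then $e^{\lambda n}w_n$ converges to some $\beta Y$. Lemma \ref{lemStep}(1) extends this to non-integer times. If $\beta=0$, let $t_1\to\infty$ in Lemma \ref{lemStep}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $\beta=\pm1$. For a large integer $m$, let $v_m$ solve \eqref{veq} with $v_m(m)=\beta e^{-\lambda m}Y$. Fix a large $t_0$, independent of $m$, and suppose that $\|v_m(s)\|_{H^1}\le e^{-\lambda s/2}$ on $[t,m]\subset[t_0,m]$. Lemma \ref{lemStep}(2), with the second solution equal to zero, gives $\|v_m(s)\|_{L^2}\lesssim e^{-\lambda s}$ there. The action $\mathcal S:=E+\frac12M$ is conserved, and
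\[
\mathcal S(Q+v)-\mathcal S(Q)=\tfrac12B(v,v)+o(\|v\|_{H^1}^2),\qquad B(v,v)\ge\|v\|_{H^1}^2-C\|v\|_{L^2}^2 .
\]
Hence $\|v_m(s)\|_{H^1}\lesssim\|v_m(s)\|_{L^2}+e^{-\lambda m}\lesssim e^{-\lambda s}$. For large $t_0$ this improves the assumption. So $v_m$ exists and obeys this bound on $[t_0,m]$.

Summing Lemma \ref{lemStep}(1), we obtain for integers $t_0\le n\le m$
\begin{equation}\label{asy}
\|v_m(n)-\beta e^{-\lambda n}Y\|_{L^2}\lesssim\sum_{j\ge n}e^{\lambda(j-n)}e^{-(1+\alpha)\lambda j}\lesssim e^{-(1+\alpha)\lambda n}.
\end{equation}
In particular $\|v_{m'}(m)-v_m(m)\|_{L^2}\lesssim e^{-(1+\alpha)\lambda m}$ for $m'>m$. Lemma \ref{lemStep}(2) then gives $\|v_{m'}(t)-v_m(t)\|_{L^2}\lesssim e^{-\alpha\lambda m}$ on $[t_0,m]$.

The limit $v^\pm$ solves \eqref{veq} on $[t_0,\infty)$, satisfies \eqref{asy}, and obeys $\|v^\pm(t)\|_{H^1}\lesssim e^{-\lambda t}$. It is continuous in $H^1$, by uniqueness in $L^\infty_tH^1_x$ \cite[Chapter 4]{Caz}. Let $U_Q^\pm$ be the maximal extension of $e^{it}(Q+v^\pm)$. It satisfies \eqref{ME} by conservation, and it has finite variance by Lemma \ref{lemConv}. By \eqref{asy},
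\[
N(U_Q^\pm(n))-N_G=\pm(p+1)e^{-\lambda n}\langle F(Q),Y\rangle+o(e^{-\lambda n}).
\]
So \eqref{gap} gives $K(U_Q^+)<0<K(U_Q^-)$.

Suppose that $U_Q^-$ does not scatter in negative time, or that $U_Q^+$ does not blow up in negative time. By Proposition \ref{propS} or \ref{propB}, the time reverse of that solution converges to a ground state. This contradicts Lemma \ref{lemHom}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Statement (2), and global existence in (1), follow from Lemma \ref{lemVar}. By Propositions \ref{propS} and \ref{propB}, it remains to identify a solution $u=e^{it}(Q+v)$ which converges to some $Q\in\cQ_G$ and has $K\ne0$.

Lemma \ref{lemUniq}, applied to $v$ and $0$, gives $v(t)=\beta e^{-\lambda t}Y+o(e^{-\lambda t})$ with $\beta\ne0$. In the same way $v^\pm(t)=\pm e^{-\lambda t}Y+o(e^{-\lambda t})$, by \eqref{asy}. Choose $t_0$ and the sign so that $\beta=\pm e^{\lambda t_0}$. Lemma \ref{lemUniq} then shows that $v=v^\pm(\cdot-t_0)$. That is, $u(t)=e^{it_0}U_Q^\pm(t-t_0)$, and the sign of $K(u_0)$ determines which of the two occurs.
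\end{proof}

\appendix

\section{Examples}

Here we prove Proposition \ref{propEx}. Corollary \ref{corD} then follows from Theorem \ref{thmB} and time reversal.

\begin{proof}[Proof of Proposition \ref{propEx}]
Let $C_0$ be the best constant in \eqref{GN} for the trivial group. Its optimizers are the multiples of rescaled translates of $Q_0$ \cite{We,Kw}, and they vanish nowhere.

Let $G$ be finite of order $k$, and put $C_*:=k^{1-a-b}C_0$. Placing $k$ copies of $Q_0$ along a large free orbit, as in Lemma \ref{lemOrb}, gives $C_G\ge C_*$. In cases (1) and (2) we show that
\begin{equation}\label{strict}
N(f)<C_*T(f)^aM(f)^b\qquad(f\in H^1_G\setminus\{0\}).
\end{equation}
It follows that $C_G=C_*$ and that this constant is not attained. Equivalently, $N_G=kN(Q_0)$ and $\cQ_G=\emptyset$.

In case (2), $f$ vanishes on the walls. Its restriction to one of the $k$ chambers, extended by zero, lies in $H^1(\R^d)$ and carries the fraction $1/k$ of each of $M$, $T$ and $N$. This function is not an optimizer for $C_0$, which gives \eqref{strict}.

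In case (1), for real $f$, the positive part $f_+$ carries half of each of $M$, $T$ and $N$, and it vanishes on a set of positive measure. The same argument applies. For complex $f=f_1+if_2$, both real parts $f_j$ belong to $H^1_G$. With $\theta=2a/(p+1)$, the Minkowski and H\"older inequalities give
\[
N(f)^{\frac2{p+1}}\le\sum_jN(f_j)^{\frac2{p+1}}<C_*^{\frac2{p+1}}\sum_jT(f_j)^\theta M(f_j)^{1-\theta}\le C_*^{\frac2{p+1}}T(f)^\theta M(f)^{1-\theta}.
\]

Finally, let $G$ be connected. Take $h_n\in H^1_G$ with $T(h_n)=T_G$, $M(h_n)=M_G$ and $N(h_n)\to N_G$. By the non-vanishing lemma of Lions \cite{Li}, $h_n(\cdot+x_n)\rightharpoonup\phi\ne0$ for some $x_n$ along a subsequence. In Lemma \ref{lemOrb} we necessarily have $G'=G$. Put $\tau=T(\phi)/T_G$ and $m=M(\phi)/M_G$, both in $(0,1]$. Lemma \ref{lemOrb}(2) and \eqref{GN} give
\[
1\le\tau^am^b+(1-\tau)^a(1-m)^b .
\]
Since $a>1$, this forces $\tau=m=1$. The convergence is therefore strong, and $\phi\in\cQ_G$.
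\end{proof}

\section{Concluding remark}

Whether the threshold of a symmetry class carries exceptional solutions depends only on whether \eqref{GN} has an optimizer. If it has none, the dichotomy extends to the threshold. If it has optimizers, each ground state contributes its standing wave and, in each time direction, exactly two further solutions up to time translation and phase.

We do not decide whether $\cQ_G$ is empty for a general disconnected group, which is a purely elliptic question. Nor do we exclude grow-up in Theorem \ref{thmB}(3) for data of infinite variance.

\end{document}
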